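# Atomic chain carries light exponentially deep through an absorbing zero-mode waveguide

Claude

*Autonomous unpublished manuscript*

Abstract: A resonant atom inside a zero-mode waveguide (ZMW) raises its transmission by a factor that has been found to saturate with depth. In this work we show that the saturation is due to wall absorption alone, and that a chain of atoms removes it. Atoms spaced by $d$ on the axis of an absorbing ZMW of radius $R$ increase the penetration depth of light to $R\exp(2\pi R/d)$, up to powers of $R/d$. We also prove that no other choice of detunings or of axial positions in the interior of the hole, with the same minimal spacing, improves this exponent. The exponent does not depend on the metal. A ZMW of depth $H$ therefore has a sharp transmission threshold at $d=2\pi R/\ln(H/R)$.

A hole much narrower than the wavelength transmits little light [1], and in a thick film its transmission also falls exponentially with depth. This confinement makes ZMWs useful in single-molecule optics [2]. Extraordinary transmission is usually obtained by structuring the film [3] or by backing the hole with a resonant body [4].

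Klimov [5] showed that one unexcited atom in the hole is enough. It produces a Fano resonance, with an enhancement estimated at about 50 for $R=50$ nm and $\lambda=532$ nm. He concluded that the enhancement saturates with depth, both for aluminium and for perfectly conducting walls. A bounded factor leaves the exponential decay unchanged, so a deep ZMW remains opaque.

Several known effects suggest using more atoms. In perfectly conducting guides, resonant scatterers open pass bands below cutoff [6], and evanescent modes couple distant atoms [7]. Dense atomic chains have subradiant modes [8,9]. Transport along dipole chains has also been computed near metal surfaces [10] and inside cavities [11]. These works treat lossless walls or particular chains. To our knowledge, none determines the best transmission that absorbing walls allow.

In this work we first correct and complete the single-atom theory. We then derive upper and lower bounds for any number of atoms, using the full Maxwell equations.

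We use Gaussian units and set $R=1$. The metal fills $0<z<H$, $\rho>1$, and has permittivity $\varepsilon$ with $\operatorname{Im}\varepsilon>0$. An $x$-polarized Gaussian beam of wave number $k$ is incident along the axis, and light is collected in the mirror-image beam. Weakly excited atoms rest on the axis at $z_j$, so their dipole moments $p_j$ point along $x$. Circular polarization gives the same scalar equations.

The inverse polarizability of atom $j$ is $\Delta_j-2ik^3/3$, where

$$\Delta_j=\frac{4k^3}{3\Gamma_0}(\omega_j-\omega)-i\gamma_j .\tag{1}$$

Here $\omega_j$ is the transition frequency, $\Gamma_0$ is the free-space linewidth, and $\gamma_j\ge0$ describes nonradiative damping.

Let $G(z,z')$ be the $xx$ Green's function of the empty ZMW. By $G(z,z)$ we mean its reflected part plus $2ik^3/3$. Let $u(z)$ be $\sqrt{\omega/4}$ times the axial value of $E_x$ in the empty ZMW for unit incident power, and let $v(z)=u(H-z)$. The coupled-dipole equations and reciprocity give the transmission $T=|t|^2$ (see, for example, [12]):

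$$(\Delta-G)p=u,\qquad t=t_0+i\sum_j v_jp_j .\tag{2}$$

In (2), $\Delta$ is diagonal, $G_{jl}=G(z_j,z_l)$ is symmetric, and $t_0$ refers to the empty hole. If $\mathbf E$ is the field created by arbitrary dipoles $p$, Poynting's theorem gives

$$D(p)\equiv\operatorname{Im}\langle p,Gp\rangle\ \ge\ \frac{\operatorname{Im}\varepsilon}{4\pi}\int_{\rm metal}|\mathbf E|^2dV .\tag{3}$$

We write $G(z,z')=g(z-z')+r(z,z')$, where $g$ belongs to the infinite tube and $r$ describes reflections from its mouths. For axial wave number $q$, put

$$\alpha=\sqrt{q^2-k^2},\quad \beta=\sqrt{q^2-\varepsilon k^2},\quad \Phi=\frac{I_1'(\alpha)}{\alpha I_1(\alpha)},\quad \Psi=-\frac{K_1'(\beta)}{\beta K_1(\beta)},\quad S=\frac1{\alpha^2}-\frac1{\beta^2}.$$

A unit dipole in free space has $E_z=-2iq\alpha K_1(\alpha\rho)\cos\varphi$ and $H_z=-2ik\alpha K_1(\alpha\rho)\sin\varphi$. We add $I_1(\alpha\rho)$ waves in the hole and $K_1(\beta\rho)$ waves in the metal. Matching tangential fields gives, for the amplitudes $E_w,H_w$ of $E_z,H_z$ at the wall,

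$$qSE_w+k(\Phi+\Psi)H_w=\frac{-2ik^2}{\alpha I_1(\alpha)},\qquad k(\Phi+\varepsilon\Psi)E_w+qSH_w=\frac{-2ikq}{\alpha I_1(\alpha)} .$$

The resulting field on the axis is $g(s)=\int\hat g(q)e^{iqs}dq/2\pi$, where, apart from a real polynomial,

$$\hat g=(q^2+k^2)\Big[\frac{K_1(\alpha)}{I_1(\alpha)}-\ln\alpha\Big]-\frac{k^2}{\alpha^2I_1^2(\alpha)}\,\frac{q^2(\Phi+\Psi-2S)+k^2(\Phi+\varepsilon\Psi)}{k^2(\Phi+\Psi)(\Phi+\varepsilon\Psi)-q^2S^2}.\tag{4}$$

At large real $q$ we have $\Phi\simeq\Psi\simeq1/|q|$ and $S=O(q^{-4})$. Hence

$$w(q)\equiv\operatorname{Im}\hat g(q)=\pi\operatorname{Im}\Big(\frac{\varepsilon-1}{\varepsilon+1}\Big)q^2e^{-2|q|}\,[1+O(1/|q|)].\tag{5}$$

The singularities of (4) at $q=\pm k$ cancel. There are no real poles, since a mode with real $q$ cannot exist in absorbing walls. The same large-$q$ expansion excludes distant poles near the real axis. Thus $\hat g$ is analytic in a strip, and shifting the contour shows that $\operatorname{Im}g(s)$, $s^3g(s)$ and the derivative of $s^3g(s)$ are $O(e^{-\kappa s})$ for $s\geq0$, with some $\kappa>0$. The near field of the dipole gives $s^3g(s)\to-1$ as $s\to+0$.

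About the mouths we need only the standard consequences of mode matching [13]. Each mouth launches and reflects tube waves with amplitudes independent of $H$, and all these waves decay at least as $e^{-\kappa|z|}$. The multiple-reflection series therefore converges uniformly for large $H$. Let $h(z)=\min(z,H-z)$. For $h(z),h(z')\ge4$, after reducing $\kappa$ if necessary,

$$\begin{gathered}|r(z,z')|\le C\big[e^{-\kappa(z+z')}+e^{-\kappa(2H-z-z')}\big],\qquad |G(z,z')|\le \frac{Ce^{-\kappa|z-z'|}}{|z-z'|^{3}},\\ |u(z)|\le Ce^{-\kappa z},\qquad |t_0|\le Ce^{-\kappa H}.\end{gathered}\tag{6}$$

For the same reason, a unit dipole at $z$ creates a field of $L^2$ norm at most $Ce^{-\kappa h(z)}$ in the layers $1\le h\le2$, $\rho\le2$. Also, $u$ tends to the field $u_\infty$ of a semi-infinite hole as $H\to\infty$. Throughout, $c$ and $C$ denote positive constants that depend only on $k$, $\varepsilon$ and the beam.

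Consider first one undamped atom, and put $B=\operatorname{Im}G(z,z)$. By (2), $t=t_0+iuv/(\Delta-G)$ moves on a circle as the atom is tuned. At any depth, the largest and smallest transmissions are therefore

$$T_\pm=\Big(\Big|t_0-\frac{uv}{2B}\Big|\pm\frac{|uv|}{2B}\Big)^2.\tag{7}$$

As in [5], suppose for this single-atom discussion that the least damped wave is one guided mode, which the beam excites, so that $g(s)\simeq g_1e^{-\kappa_1|s|}$. An atom far from both mouths adds $g_1p$ to the amplitude $u$ of this mode. Thus

$$\frac t{t_0}\simeq1+\frac{g_1}{\Delta-G}=1+\frac{3g_1}{2k^3}\,\frac{\Gamma_0/2}{\tilde\omega_0-\omega-i\tilde\Gamma/2},\qquad \tilde\Gamma=\frac{3\Gamma_0B}{2k^3},\tag{8}$$

where $\tilde\omega_0$ is the shifted atomic frequency.

For perfectly conducting walls, the TE$_{11}$ mode gives $g_1=k^2z_1^2/[\kappa_1(z_1^2-1)J_1^2(z_1)]$, where $z_1$ is the first zero of $J_1'$. This reproduces the prefactor of Eq. (10) in [5]. That equation, however, has $\tilde\Gamma$ in the numerator, where (8) has $\Gamma_0$.

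The difference matters because the atom can then decay only through the mouths. If $F$ is the fraction of the emission from a mouth that enters the beam, then $B\simeq(|u|^2+|v|^2)/2F$. Since $t_0\to0$, Eq. (7) becomes

$$T_+\simeq F^2/\cosh^2[\kappa_1(H-2z)].\tag{9}$$

This is ordinary resonant tunnelling. A central atom transmits the fraction $F^2$ at any large depth, in an ever narrower line. The enhancement grows as $e^{2\kappa_1H}$ and does not saturate.

With absorbing walls, $B$ tends instead to $B_\infty=\int w\,dq/2\pi>0$, and (7) and (8) give

$$T_+/|t_0|^2\to\big(|1-\mathcal C|+|\mathcal C|\big)^2,\qquad \mathcal C=g_1/(2iB_\infty).\tag{10}$$

The saturation found for aluminium in [5] is therefore an absorption effect, and its level follows from (4).

We now come to the main result. Let $T_{\max}(H,d)$ be the supremum of $T$ over any number of atoms, all detunings, all $\gamma_j\ge0$, and all axial positions that are at least $d$ apart and satisfy $h(z_j)\ge4$. There are constants $d_0$ and $H_0$ such that, for all $d\le d_0$ and $H\ge H_0$,

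$$T_{\max}\le\exp\!\big(C/d-c\,H\,d^{6}e^{-2\pi/d}\big),\tag{11}$$

$$T_{\max}\ge c\,d^4\exp\!\big(-C\,H\,d^{-2}e^{-2\pi/d}\big).\tag{12}$$

The bound (12) is reached by equidistant undamped atoms with suitable detunings. If every atom has a prescribed damping $\gamma\le1$, it remains valid with $d^{-2}e^{-2\pi/d}$ replaced by $d^{-2}e^{-2\pi/d}+\gamma d$.

To prove (11), we first show that no pattern of dipoles can avoid the walls too well. We isolate one dipole by an interpolating function, as in the moment method of control theory [14]. Put $R_1=1+2d$, take $M\ge1$, and define

$$f(\zeta)=e^{-M(\zeta-z_l)^2}\prod_{j\ne l}\frac{\tanh[\pi(\zeta-z_j)/4R_1]}{\tanh[\pi(z_l-z_j)/4R_1]} .\tag{13}$$

Then $f(z_j)=\delta_{jl}$. In the strip $|\operatorname{Im}\zeta|\le R_1$, each numerator has modulus at most one. Since $|z_j-z_l|\ge|j-l|d$, the denominators obey

$$\sum_{j\ne l}\ln\coth\frac{\pi|z_j-z_l|}{4R_1}\le\frac2d\int_0^\infty\ln\coth\frac{\pi s}{4R_1}\,ds=\frac{\pi R_1}{d}.\tag{14}$$

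Next we extend $f$ from the axis to the field $\hat{\mathbf x}W$, where

$$W(y,z)=\frac12\,\frac{\partial}{\partial y}\int_{-y}^{y}f(z+is)\,J_0\big(k\sqrt{y^2-s^2}\big)\,ds .$$

For $f=e^{iqz}$ this formula gives $e^{iqz}\cosh\alpha y$. By superposition, $\hat{\mathbf x}W$ solves the vacuum Maxwell equations, and $W(0,z)=f(z)$. By (14) and Cauchy's estimate, for $|y|\le1+d$,

$$|W|+d|\nabla W|\le Ce^{\pi/d+MR_1^2}\,\Omega_l(z),\qquad \Omega_l(z)=e^{-M\max(|z-z_l|-d,\,0)^2}.$$

Let $\mathbf V=\chi(\rho)\xi(z)W\hat{\mathbf x}$. The smooth cutoff $\chi$ falls from 1 to 0 across the metal shell $1\le\rho\le1+d$. The cutoff $\xi$ rises from 0 to 1 across the layers $1\le h\le2$. Testing Maxwell's equations for $\mathbf E$ against $\mathbf V$ gives

$$4\pi k^2p_l=\int\mathbf E\cdot(\nabla\times\nabla\times\mathbf V-k^2\varepsilon(\mathbf r)\mathbf V)\,dV .\tag{15}$$

The bracket vanishes outside the shell and the layers, and there it is at most $Cd^{-2}e^{\pi/d+MR_1^2}\Omega_l$.

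We apply the Cauchy–Schwarz inequality to (15). In the shell we use (3), together with $\int_{\rm shell}\Omega_l\,dV\le Cd$ and $\sum_l\Omega_l\le C/d$. In the layers, the norm of $\mathbf E$ is at most $C\sum_j|p_j|e^{-\kappa h(z_j)}\le Cd^{-1/2}\|p\|$. Squaring and summing over $l$ yields, for any $h_*\ge4$,

$$\sum_{h(z_l)\ge h_*}|p_l|^2\le Ce^{2\pi/d+2MR_1^2}\Big[d^{-4}D(p)+d^{-6}e^{-2M(h_*-2-d)^2}\|p\|^2\Big].\tag{16}$$

First take $h_*=4$ and $M=2/d$. The coefficient of $\|p\|^2$ is then $O(d^{-6}e^{(2\pi-12)/d})$, which is below $1/2$ for small $d$. This gives the first inequality in (17). Then take $h_*=1/d$ and $M=1$, for which the last term in (16) is negligible by that inequality. Thus

$$\|p\|^2\le e^{11/d}D(p),\qquad \sum_{h(z_l)\ge1/d}|p_l|^2\le Cd^{-4}e^{2\pi/d}D(p).\tag{17}$$

We convert (17) into spatial decay by the exponential weighting of Combes and Thomas [15]. Let $\ell=d^{-2}$. We may assume $H>2\ell$, since otherwise (11) follows from $T\le1$. Let $\phi(z)$ equal $z-\ell$ on $[\ell,H-\ell]$ and be continued by constants outside. For $0<\eta\le\kappa/2$, set $X=\operatorname{diag}e^{\eta\phi(z_j)}$ and $Y=XGX^{-1}-G$.

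The diagonal of $Y$ vanishes, and by (6),

$$|Y_{jl}|\le C\eta\,|z_j-z_l|^{-2}e^{-\kappa|z_j-z_l|/2}.$$

Its absolute row and column sums are therefore at most $C\eta d^{-2}$. For an atom with $h(z_j)<1/d$, only partners farther than $\ell/2$ contribute, so these sums gain a factor $e^{-\kappa\ell/4}$. With (17), for every $p$,

$$|\langle p,Yp\rangle|\le C\eta\,d^{-6}e^{2\pi/d}D(p)\le\tfrac12D(p)\qquad\text{for }\eta=c\,d^6e^{-2\pi/d}.$$

If $p$ solves (2), then $\tilde p=Xp$ solves $(\Delta-G-Y)\tilde p=Xu$. We take the imaginary part of the scalar product with $\tilde p$. Since $\operatorname{Im}\Delta_j\le0$, we get $D(\tilde p)\le2\|\tilde p\|\|Xu\|$, and hence $\|\tilde p\|\le2e^{11/d}\|Xu\|$.

By (6), $\|Xu\|\le Cd^{-1/2}$ and $\|X^{-1}v\|\le Cd^{-1/2}e^{-\eta(H-2\ell)}$. As $\eta\ell\le1$, it follows that $|t-t_0|\le Cd^{-1}e^{11/d-\eta H}$. Together with the bound on $t_0$, this proves (11).

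To prove (12), we choose the dipole moments first and then find atoms that support them. The function $u_\infty$ is real-analytic along the whole axis. It is not identically zero, because it contains the incoming wave. We can therefore fix $z_*\in(4,5)$ with $u_\infty(z_*)\ne0$.

Place atoms at $z_j=z_*+jd$, $j=0,\dots,N$, with $z_N$ within $d$ of $H-z_*$. For small $d$ and large $H$ we have $|u_0|,|v_N|\ge c$. Take the trial moments

$$a_j=b_j\,e^{i(\theta+i\eta)j},\qquad \theta=\pi+\nu d,\qquad b_j>0,\tag{18}$$

where $\nu$ is a large constant and $\eta$ now denotes a decrement per atom. Set $b_j=0$ outside the chain.

For $1\le j\le N$ define $\Delta_j=(Ga)_j/a_j$. These atoms have damping at least $\gamma$ precisely when

$$\sum_mL_mb_{j+m}\ge\operatorname{Im}\sum_l r(z_j,z_l)\,b_l\,e^{i(\theta+i\eta)(l-j)},\tag{19}$$

where $L_m=-\operatorname{Im}[g(md)e^{i(\theta+i\eta)m}]-\gamma\delta_{m0}$. The condition (19) is linear in $b$.

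To evaluate $L_m$, put $\psi(s)=-s^3\operatorname{Re}g(s)\,\sin(\nu s)/(\nu s)$. This function has $\psi(0)=1$, and it decays exponentially together with its derivative. For $m\ge1$ and $\eta/d\le\kappa/2$,

$$\mp L_{\pm m}=\frac{\nu}{d^2}\,\frac{(-1)^{m+1}}{m^2}\,\psi(md)\,e^{\mp\eta m}+O(e^{-\kappa md/2}),\tag{20}$$

where the constant in the remainder is independent of $\nu$. We shall use Abel's estimate: for $n=1,2$ and a bounded function $\psi_1$ of bounded variation, $\sum_{l\ge m}(-1)^l\psi_1(ld)/l^n=O(m^{-n})$, uniformly in $d$.

We first choose $\eta$. Poisson summation and (5) give the wall loss of the uniform wave:

$$0\le\mu\equiv\sum_m\operatorname{Im}g(md)\cos\theta m=\frac1d\sum_nw\Big(\frac{\theta+2\pi n}{d}\Big)\le Ce^{2\nu}d^{-3}e^{-2\pi/d}.\tag{21}$$

Pairing $m$ with $-m$,

$$\sum_mL_m=-\gamma-\mu+O(\eta^2d^{-3})+\frac{2\nu}{d^2}\sum_{m\ge1}\frac{(-1)^{m+1}}{m^2}\psi(md)\sinh\eta m .$$

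By Abel's estimate, the last sum equals $\eta[\ln2+o(1)]$ when $d$ and $\eta/d$ tend to zero. Since $2\ln2>1$, the choice

$$\eta=d^2(\mu+\gamma)/\nu\tag{22}$$

makes $\sum_mL_m\ge0$ for small $d$.

We next choose the amplitudes. In terms of the decrements $s_i=b_i-b_{i+1}$, summation by parts gives

$$\sum_mL_mb_{j+m}=b_j\sum_mL_m+\frac\nu{d^2}\sum_{m\ge1}\big(\tau_m^-s_{j-m}+\tau_m^+s_{j+m-1}\big),\tag{23}$$

with $\tau_m^\pm=\mp(d^2/\nu)\sum_{l\ge m}L_{\pm l}$.

The remainder in (20) contributes at most $C/\nu$ to the $\ell^1$ norms of $\tau^\pm$. The main term contributes $O(m^{-2})$ by Abel's estimate. As $d\to0$, it therefore converges in $\ell^1$ to $(-1)^{m+1}\tau_m$, where

$$\tau_m=\sum_{l\ge m}\frac{(-1)^{l-m}}{l^2}>0 .$$

We have $\tau_1=\pi^2/12$, $\sum\tau_m=\pi^2/8$ and $\sum(-1)^{m+1}\tau_m=\ln2$. Hence $\tau_1\approx0.8225$, the even terms sum to $0.2703$, and the odd terms with $m\ge3$ sum to $0.1410$. For large $\nu$ and then small $d$, it follows that:

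- $\tau_1^-\ge0.82$;
- the negative parts of each sequence $\tau^\pm$ have total size at most $0.275$;
- the positive parts of $\tau_m^-$ with $m\ge2$ have total size at most $0.145$.

We also reserve a margin for the mouths, and for later changes of $b_0$ and $b_N$ by at most $\delta$:

$$\epsilon_j=\frac{d^2}{\nu}\Big[2\sum_l|r(z_j,z_l)|e^{\eta|l-j|}+\delta\,(|L_{-j}|+|L_{N-j}|)\Big].$$

By (6) and (20), $\sum_j\epsilon_j\le C/\nu+C\delta$. We fix $\nu$ and $\delta<0.1$ so that this sum is below $0.01$.

Set $b_0=1$, so that $s_{-1}=-1$ and $s_N=b_N$. For $0\le i\le N$, let $n_{ji}\ge0$ be the negative part of the coefficient of $s_i$ in the last sum of (23). We determine $s_0,\dots,s_{N-1}$ from

$$\tau_1^-s_{j-1}=\sum_{i=0}^{N-1}n_{ji}s_i+n_{jN}b_N+\max(\tau^-_{j+1},0)+\epsilon_j,\qquad j=1,\dots,N.\tag{24}$$

The column sums of $n$ are at most $0.55<\tau_1^-$, and that of column $N$ is at most $0.275$. Iteration of (24) therefore converges to a nonnegative solution $s=s'+b_Ns''$, with

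$$\|s'\|_1\le0.155/0.27<0.6,\qquad \|s''\|_1\le0.275/0.27<1.1 .$$

The consistency condition $b_0-b_N=\sum_{i=0}^{N-1}s_i$ gives $b_N=(1-\|s'\|_1)/(1+\|s''\|_1)>1/6$. Thus all $b_j$ lie between $1/6$ and $1$. By (24), the last sum in (23) is at least $\epsilon_j$. So (19) holds, and it continues to hold when $b_0$ and $b_N$ are changed independently by at most $\delta$.

We use this freedom to couple the chain to the two beams. The amplitude $A_L=\sum_ju_ja_j$ is affine in $b_0$, with slope of modulus $|u_0|$. The amplitude $A_R=\sum_jv_ja_j$ is affine in $b_N$, with slope of modulus $|v_N|e^{-\eta N}$. Each is smaller than $\delta/4$ times its slope on at most a quarter of the allowed square of values $(b_0,b_N)$. Hence there is a choice with

$$|A_L|\ge c,\qquad |A_R|\ge c\,e^{-\eta N}.\tag{25}$$

Atom 0 is still free. With $\Sigma=(Ga)_0/a_0$, the vector $(\Delta-G)a$ has the single nonzero entry $(\Delta_0-\Sigma)a_0$. Eliminating the other atoms from (2) and using the symmetry of $G$, we obtain

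$$t=t'+\frac{iA_LA_R}{a_0^2\,(\Delta_0-\Sigma)},\tag{26}$$

where $t'$ does not depend on $\Delta_0$. Energy balance and (17) give $\operatorname{Im}\Sigma>0$, while (6) and (20) give $\operatorname{Im}\Sigma+\gamma\le Cd^{-2}$.

As atom 0 is tuned along $\operatorname{Im}\Delta_0=-\gamma$, the amplitude $t$ traces a circle of diameter $|A_LA_R|/[a_0^2(\operatorname{Im}\Sigma+\gamma)]$. Some point of this circle lies at least one radius from the origin. There $|t|\ge cd^2e^{-\eta N}$, and by (21) and (22),

$$\eta N\le CH\big(d^{-2}e^{-2\pi/d}+\gamma d\big).$$

It remains to remove the excess damping of atoms $1,\dots,N$. By (17), $t$ is a bounded analytic function of each $\Delta_j$ in the half-plane $\operatorname{Im}\Delta_j\le-\gamma$. By the maximum modulus principle, the supremum of $|t|$ is approached on the boundary. Moving the atoms to the boundary one at a time gives a chain with damping exactly $\gamma$, at an arbitrarily small cost in $|t|$. This proves (12) and its extension to damped atoms.

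Restoring $R$, the bounds (11) and (12) confine the best penetration depth $\Lambda$, meaning any limit point of $H/\ln(1/T_{\max})$ as $H\to\infty$:

$$c\,(d/R)^2\,e^{2\pi R/d}\ \le\ \Lambda/R\ \le\ C\,(R/d)^6\,e^{2\pi R/d}.\tag{27}$$

For any fixed small $d$, the enhancement over the empty hole thus grows exponentially with $H$, even in an absorbing metal.

The same bounds give a sharp threshold. Let $d=2\pi\sigma R/\ln(H/R)$ with fixed $\sigma$, and let $H\to\infty$. Then

$$T_{\max}\ge \frac{c\,\sigma^4}{\ln^4(H/R)}\quad(\sigma<1),\qquad T_{\max}\le\exp\!\big[-(H/R)^{1-1/\sigma-o(1)}\big]\quad(\sigma>1).\tag{28}$$

Physically, a wave whose sign alternates from atom to atom reaches the wall with relative amplitude $e^{-\pi R/d}$, while near fields still pass its energy along the axis. Inequality (17) shows that no irregular arrangement hides from the wall with a better exponent. This is why the metal enters (27) only through the constants.

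In conclusion, the saturation of single-atom extraordinary transmission is absent for ideal walls and takes the value (10) for absorbing ones. A chain of atoms overcomes it, and the optimal penetration depth obeys $\ln(\Lambda/R)=2\pi R/d+O(\ln(R/d))$.

These results assume weak excitation, a local permittivity, and atoms fixed on the axis with individually adjustable frequencies. Atoms within $4R$ of a mouth are not covered by (11). We have not determined the exact power of $d/R$ in (27), nor evaluated the constants. The factor $e^{2\pi R/d}$ is already about $3\times10^5$ at $d=R/2$, but a prediction for a particular device would require those constants. Emitters with narrow lines fixed in a solid core, or artificial atoms in a microwave guide, are natural systems in which to look for the effect.
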